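\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}

\title{An elementary proof of the $t$-diversity theorem for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-diversity of a family of permutations of $\{1,\ldots,n\}$ is the least number of its members that avoid a partial permutation of size $t$. Cao, Ge, Wang, Wang and Zhao found its maximum over all $t$-intersecting families, together with the extremal families, for $n\ge130(t+1)(8t)^t$. Their proof uses the spread lemma, F\"uredi's theorem on pseudo-sunflowers and a peeling procedure. We give a short self-contained proof in which one second moment estimate and one extremal choice replace these tools. It needs only $n\ge30t(t+1)^3\ln n$, so the threshold becomes polynomial in $t$. The same lemmas also give their theorem on star $t$-diversity.
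\end{abstract}

\section{Introduction}

Two sets \emph{$t$-intersect} if they share at least $t$ elements, and a family is \emph{$t$-intersecting} if any two of its members, equal or not, $t$-intersect. Erd\H{o}s, Ko and Rado \cite{EKR} showed that, for large $n$, a largest $t$-intersecting family of $k$-subsets of $[n]=\{1,\ldots,n\}$ is obtained by fixing $t$ elements.

The same question can be asked in the symmetric group $\Sigma_n$. We regard $\sigma\in\Sigma_n$ as the set of \emph{cells} $(i,\sigma(i))$ of the board $[n]\times[n]$, and call a subset of a permutation a \emph{partial permutation}. Deza and Frankl \cite{DF} conjectured that a $t$-intersecting subfamily of $\Sigma_n$ has at most $(n-t)!$ members when $n$ is large. Ellis, Friedgut and Pilpel \cite{EFP} confirmed this by representation theory. Later proofs use spread approximation \cite{KZ} or hypercontractivity \cite{KLMS}, and for large $n$ the maximum is now known for every $t$ \cite{KKLS}.

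Diversity measures how far an intersecting family is from having a common point. For uniform set systems its maximum was studied by Lemons and Palmer \cite{LP}; see \cite{Kup,FW24,Zhang} for later work. Wang and Xiao \cite{WX} proved that in $\Sigma_n$ the maximum is $(n-3)(n-3)!$ for $n\ge500$. Cao, Ge, Wang, Wang and Zhao \cite{CGWWZ} extended this to $t$-intersecting families, and their results are the subject of this paper.

For $\F\subseteq\Sigma_n$, a set $S$ of cells and a family $\A$ of such sets, write
\[
\F[S]=\{F\in\F:S\subseteq F\},\qquad
\F(\overline S)=\{F\in\F:F\cap S=\emptyset\},\qquad
\F[\A]=\bigcup_{A\in\A}\F[A].
\]
Throughout, $t\ge1$ and $n\ge2$ are integers.

\begin{defn}
The \emph{$t$-diversity} and the \emph{star $t$-diversity} of $\F\subseteq\Sigma_n$ are
\[
\gamma_t(\F)=\min_T|\F(\overline T)|,\qquad
\gamma_t^\star(\F)=\min_T|\F\setminus\F[T]|,
\]
where $T$ runs over the partial permutations of size $t$.
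\end{defn}

The next two theorems were proved in \cite{CGWWZ} for $n\ge130(t+1)(8t)^t$. Our range contains that one (Remark~\ref{rmk:range}) and starts at $n=O(t^4\log(t+1))$.

\begin{theorem}\label{thm:bound}
If $n\ge30t(t+1)^3\ln n$, then every $t$-intersecting family $\F\subseteq\Sigma_n$ satisfies
\[
\gamma_t(\F)\le D_t(n):=\sum_{i=0}^t(-1)^i\binom ti(n-2t-i)!.
\]
\end{theorem}

\begin{theorem}\label{thm:extremal}
Equality holds in Theorem~\ref{thm:bound} in exactly the following cases.
\begin{enumerate}
\item For some partial permutation $V$ of size $3t$,
\[
\{F\in\Sigma_n:|F\cap V|=2t\}\subseteq\F\subseteq\{F\in\Sigma_n:|F\cap V|\ge2t\}.
\]
\item We have $t=2$ and, for some Fano plane $(V,\cL)$ on a partial permutation $V$ of size $7$,
\[
\bigcup_{L\in\cL}\{F\in\Sigma_n[V\setminus L]:|F\cap L|\le1\}
\subseteq\F\subseteq\bigcup_{L\in\cL}\Sigma_n[V\setminus L].
\]
\end{enumerate}
\end{theorem}

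The proof in \cite{CGWWZ} makes two reductions. First, the method of Kupavskii and Zakharov \cite{KZ}, which rests on the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, approximates $\F$ by a $t$-intersecting family of partial permutations of size $O(t\log n)$. Second, these are peeled down to size $2t$, and each discarded layer is bounded by a theorem of F\"uredi \cite{Fur}. We shorten both reductions and use no outside result beyond inclusion--exclusion and the Cauchy--Schwarz inequality.

For the first, we keep two standard devices: restricting to a place where the family is densest, and finding disjoint sets by a random two-colouring. The conclusion, that two such restrictions cannot be cross-intersecting, is of a known kind \cite{KZ,KLMS,KLS}. Our point is that if every row of the board is split \emph{evenly} between the colours, then the plain second moment method proves it (Lemma~\ref{lem:kernels}). The gain in variance from fixing the number of chosen cells is familiar from random graphs \cite{Janson}. Second moments also enter the proof of the full spread lemma in \cite{MNSZ}, but here no truncation or iteration is needed.

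For the second, we saturate the approximating family once and count the permutations that avoid one extremally chosen $t$-set. This is a branching argument in the tradition of Erd\H{o}s and Lov\'asz \cite{EL}, and is closest to the treatment of double-diversity by Frankl and Wang \cite{FWdouble}. The last step, with a triangle of $t$-sets and a count of derangements, is taken from \cite{WX,CGWWZ}. We also shorten the classification behind Theorem~\ref{thm:extremal}.

The same approach handles star $t$-diversity.

\begin{theorem}\label{thm:star}
If $n\ge60t(t+3)\ln n$, then every $t$-intersecting family $\F\subseteq\Sigma_n$ satisfies
\[
\gamma_t^\star(\F)\le t(n-t-2)(n-t-2)!,
\]
with equality exactly when, for some partial permutation $V$ of size $t+2$,
\[
\{F\in\Sigma_n:|F\cap V|=t+1\}\subseteq\F\subseteq\{F\in\Sigma_n:|F\cap V|\ge t+1\}.
\]
\end{theorem}

This bound was conjectured by Ellis \cite{Ellis}. It was proved in \cite{CGWWZ} for $n\ge6(t+4)^4$, a range which ours contains. Wen and Lv \cite{WL} proved it in the wider range $n\ge400t$ by refining spread approximation and peeling, so for this bound we contribute only a simpler proof.

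\section{Preliminary results}

Put
\[
q=6t\ln n,\qquad \rho=\frac q{n-q},
\]
and call a partial permutation \emph{small} if it has at most $q$ cells. The hypothesis of each theorem implies $n\ge40q$, which we assume from now on. Then $n\ge240\ln2>e^5$, and hence $n>1200t$.

\begin{defn}
A \emph{kernel} of a non-empty family $\cG\subseteq\Sigma_n$ is a partial permutation $A$, possibly empty, that maximizes $(2/3)^{|A|}\,|\cG[A]|/(n-|A|)!$.
\end{defn}

Let $A$ be a kernel of $\cG$ and put $m=n-|A|$. Then $0<|\cG[A]|\le m!$, and comparing $A$ with $\emptyset$ gives
\begin{equation}\label{eq:size}
|\cG|\le(2/3)^{|A|}\,n!.
\end{equation}
Comparing $A$ with a partial permutation $A\sqcup S$, where $|S|=s$, gives
\begin{equation}\label{eq:flat}
|\cG[A\cup S]|\le(3/2)^s\,\frac{(m-s)!}{m!}\,|\cG[A]|.
\end{equation}

\begin{lemma}\label{lem:kernels}
If $A$ is a small kernel of $\cG$ and $B$ is a small kernel of $\cH$, then some member of $\cG$ and some member of $\cH$ have intersection exactly $A\cap B$.
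\end{lemma}

\begin{proof}
Let $h=\lfloor n/2\rfloor$. Independently in each row, colour $h$ cells red and $h$ other cells blue, uniformly at random. A given cell is red with probability $p=h/n$. Two given cells of one row are both red with probability $pp'$, where $p'=(h-1)/(n-1)$. Note that
\[
\frac{p'}p=\frac{1-1/h}{1-1/n}\le\frac{1-2/n}{1-1/n}\le1-\frac1n,
\qquad
\lambda:=\frac1{p'}-1\le\frac{n+1}{n-3}<1.01.
\]

Let $\cG'=\{G\setminus A:G\in\cG[A]\}$ and $N=|\cG'|$. All members of $\cG'$ occupy the same $m=n-|A|\ge39n/40$ rows. Let $\xi$ count those that are entirely red and disjoint from $B$. By \eqref{eq:flat} with $s=1$, at most $3|B|N/(2m)\le N/26$ members of $\cG'$ meet $B$, so
\[
\mathbb E\,\xi\ge\tfrac{25}{26}Np^m.
\]
Two members $G,G'\in\cG'$ are both red with probability $(pp')^m(1+\lambda)^{|G\cap G'|}$. For fixed $G$, \eqref{eq:flat} gives
\[
\sum_{G'\in\cG'}(1+\lambda)^{|G\cap G'|}
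=\sum_{S\subseteq G}\lambda^{|S|}\,|\cG[A\cup S]|
\le N\sum_{s=0}^m\binom ms\Bigl(\frac{3\lambda}2\Bigr)^s\frac{(m-s)!}{m!}
\le Ne^{3\lambda/2}.
\]
Thus $\mathbb E\,\xi^2\le N^2(pp')^me^{3\lambda/2}$. Since $(p/p')^m\ge e^{m/n}$, the Cauchy--Schwarz inequality yields
\[
\Pr(\xi>0)\ge\frac{(\mathbb E\,\xi)^2}{\mathbb E\,\xi^2}
\ge\Bigl(\frac{25}{26}\Bigr)^2e^{m/n-3\lambda/2}
\ge e^{-0.08+0.975-1.515}=e^{-0.62}>\frac12.
\]

The same estimate holds for $\cH$ and the colour blue, with $A$ and $B$ exchanged. So in some colouring there are $G\in\cG[A]$ and $H\in\cH[B]$ such that $G\setminus A$ is red and avoids $B$, while $H\setminus B$ is blue and avoids $A$. Then $G\cap H=A\cap B$.
\end{proof}

\begin{lemma}\label{lem:approx}
For every $t$-intersecting $\F\subseteq\Sigma_n$ there is a $t$-intersecting family $\M$ of small partial permutations such that $\F_0=\F[\M]$ has the following properties.
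\begin{enumerate}[(i)]
\item $|\F\setminus\F_0|\le0.1\,(n-2t)!$.
\item Let $\cH\subseteq\F_0$, let $\ell\le q$ be an integer, and suppose that no member of $\cH$ contains a member of $\M$ of size less than $\ell$. Then every set $S$ of cells with $t\le|S|\le\ell$ satisfies
\[
|\cH[S]|\le\rho^{\ell-|S|}(n-|S|)!.
\]
\end{enumerate}
\end{lemma}

We shall often use that every member of $\F_0$ $t$-intersects every member of $\M$.

\begin{proof}
By Lemma~\ref{lem:kernels}, the small kernels of all non-empty subfamilies of $\F$ form a $t$-intersecting family. Extend it to a maximal $t$-intersecting family $\M$ of small partial permutations.

(i) If $\F\setminus\F_0$ is non-empty, take a kernel of it. This kernel lies in a member of $\F\setminus\F_0$, so it is not in $\M$, and therefore it is not small. By \eqref{eq:size},
\[
|\F\setminus\F_0|\le(2/3)^qn!\le n^{-2.4t}n!\le n^{-0.4}(n-2t)!\le0.1\,(n-2t)!.
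\]

(ii) We use downward induction on $|S|$, the case $|S|=\ell$ being trivial. Let $|S|<\ell$ and $\cH[S]\ne\emptyset$. Then $S$ is a small partial permutation outside $\M$, so by maximality $|S\cap M|<t$ for some $M\in\M$. Each member of $\cH[S]$ must contain a cell of $M\setminus S$. Hence
\[
|\cH[S]|\le\sum_{x\in M\setminus S}|\cH[S\cup\{x\}]|
\le q\rho^{\ell-|S|-1}(n-|S|-1)!\le\rho^{\ell-|S|}(n-|S|)!.\qedhere
\]
\end{proof}

To recover the members of $\F\setminus\F_0$ we use the derangement argument of \cite{WX,CGWWZ}.

\begin{lemma}\label{lem:dense}
Let $\F\subseteq\Sigma_n$ be $t$-intersecting, and let $A$ be a small partial permutation with $|\F[A]|>\frac23(n-|A|)!$. Then $A$ $t$-intersects every $F\in\F$.
\end{lemma}

\begin{proof}
The rows and columns missed by $A$ form an $m\times m$ board, where $m=n-|A|$. Extend the part of $F$ on this board to a permutation of the board. The number of permutations of the board disjoint from it is $m!\sum_{i=0}^m(-1)^i/i!\ge m!/3$. One of them therefore completes $A$ to a member $G\in\F$, and $|F\cap A|=|F\cap G|\ge t$.
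\end{proof}

\begin{rmk}\label{rmk:range}
The ranges in \cite{CGWWZ} are contained in ours. As $n/\ln n$ increases for $n\ge3$, it is enough to check one value of $n$ for each $t$.

For Theorems~\ref{thm:bound} and~\ref{thm:extremal}, take $n=130\cdot16^t\le130(t+1)(8t)^t$. At $t=1$ we have $n/\ln n>240=30t(t+1)^3$. Raising $t$ by one multiplies the left side by at least $8$ and the right side by at most $27/4$.

For Theorem~\ref{thm:star}, take $n=6(t+4)^4$. Then $\ln n\le1.6(t+5)$, and $(t+4)^2\ge16t$ gives $n\ge96t(t+3)(t+5)\ge60t(t+3)\ln n$.
\end{rmk}

\section{The upper bound: Proof of Theorem~\ref{thm:bound}}

In this section and the next, $n\ge30t(t+1)^3\ln n=5(t+1)^3q$, so that $(t+1)^3\rho\le1/4$. By inclusion--exclusion, $D_t(n)$ counts the permutations that meet a given partial permutation of size $3t$ in exactly a given $2t$-subset. In particular,
\[
(n-2t)!\ge D_t(n)\ge(n-2t)!-t(n-2t-1)!\ge0.9\,(n-2t)!.
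\]

Call a non-empty $t$-intersecting family $\A$ of $2t$-sets \emph{closed} if every $t$-subset of a member is disjoint from some member. As in \cite{CGWWZ}, such a family is full of triangles: whenever $A=X\sqcup Y\in\A$ with $|X|=|Y|=t$, there is a $t$-set $Z$ disjoint from $A$ such that
\begin{equation}\label{eq:triangle}
X\cup Y,\quad X\cup Z,\quad Y\cup Z\ \in\ \A.
\end{equation}
Indeed, a member avoiding $Y$ meets $A$ in $X$, and a member avoiding $X$ meets $A$ in $Y$. These two members can $t$-intersect only by agreeing outside $A$. Note that a set which $t$-intersects the three sets in \eqref{eq:triangle} and avoids one of $X,Y,Z$ contains the other two.

\begin{prop}\label{prop:core}
If $\F\subseteq\Sigma_n$ is $t$-intersecting and $\gamma_t(\F)\ge D_t(n)$, then there is a closed family $\A$ of partial permutations such that every member of $\F$ $t$-intersects every member of $\A$.
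\end{prop}

\begin{proof}
Take $\M$ and $\F_0$ from Lemma~\ref{lem:approx}. For every partial permutation $T$ of size $t$,
\begin{equation}\label{eq:many}
|\F_0(\overline T)|\ge D_t(n)-0.1\,(n-2t)!\ge0.8\,(n-2t)!.
\end{equation}
In particular some member of $\M$ avoids $T$. Let $\ell(T)$ be the least size of such a member.

Let $\A$ consist of the members of $\M$ of minimum size. To see that $\A$ is closed, fix $A\in\A$ and choose $T\in\binom At$ with $\ell=\ell(T)$ \emph{as large as possible}. A member of $\M$ avoiding $T$ has at least $t$ cells in $A\setminus T$, so $2t\le|A|\le\ell\le q$. Write $\ell=2t+j$.

We count $\cH=\F_0(\overline T)$. Each $F\in\cH$ contains a $t$-set $Y\subseteq A\setminus T$, for which there are at most $\binom{t+j}t$ choices. For each $Y$, the choice of $T$ lets us fix $B_Y\in\M$ that avoids $Y$ and has at most $\ell$ cells. Since $|B_Y\cap A|\ge t$ and $|A\setminus(T\cup Y)|\le j$, we have $|B_Y\cap T|\ge t-j$, and so $|B_Y\setminus T|\le t+2j$. Now $F$ also contains a $t$-set $Z\subseteq B_Y\setminus T$, for which there are at most $\binom{t+2j}t$ choices. Apply Lemma~\ref{lem:approx}(ii) to the $2t$-sets $Y\cup Z$. As $\binom{t+i}t\le(t+1)^i$, we get
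\[
|\cH|\le\binom{t+j}t\binom{t+2j}t\rho^j(n-2t)!
\le\bigl((t+1)^3\rho\bigr)^j(n-2t)!\le4^{-j}(n-2t)!.
\]
By \eqref{eq:many}, $j=0$. Thus $|A|=2t$, and every $t$-subset of $A$ is avoided by a member of $\M$ of size $2t$. So $\A$ is closed.

Finally, split any $A\in\A$ as $X\sqcup Y$ and take $Z$ from \eqref{eq:triangle}. Then $\F_0(\overline Z)\subseteq\F[A]$. By \eqref{eq:many} and Lemma~\ref{lem:dense}, $A$ $t$-intersects every member of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We may assume $\gamma_t(\F)\ge D_t(n)$. Take $\A$ from Proposition~\ref{prop:core} and $X,Y,Z$ as in \eqref{eq:triangle}. Any two cells of $X\cup Y\cup Z$ lie in a common member of $\A$, so this set is a partial permutation. Every member of $\F(\overline X)$ meets it in exactly $Y\cup Z$. Hence $\gamma_t(\F)\le|\F(\overline X)|\le D_t(n)$.
\end{proof}

\section{The extremal families: Proof of Theorem~\ref{thm:extremal}}

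We need two consequences of \eqref{eq:triangle}, both of which appear in \cite{CGWWZ}.

\begin{lemma}\label{lem:closed}
Let $\A$ be a closed family.
\begin{enumerate}[(i)]
\item Each $t$-subset $T$ of a member is avoided by exactly one member $C(T)$, and every member containing $T$ lies in the $3t$-set $T\cup C(T)$.
\item A set $F$ that $t$-intersects every member of $\A$ contains a member of $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A member avoiding $T$ contains $A\setminus T$ whenever $T\subseteq A\in\A$. By \eqref{eq:triangle} with $X=T$, it must equal $Y\cup Z$.

(ii) Choose $A\in\A$ with $|F\cap A|$ minimum, and apply \eqref{eq:triangle} with $X\subseteq F\cap A$. From $|F\cap(Y\cup Z)|\ge|F\cap A|=|F\cap Y|+t$ we get $Z\subseteq F$. So $F$ contains $X\cup Z$.
\end{proof}

\begin{prop}\label{prop:classify}
A closed family $\A$ is either $\binom V{2t}$ for a $3t$-set $V$ or, with $t=2$, the family of complements of the lines of a Fano plane on a $7$-set $V$.
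\end{prop}

\begin{proof}
Fix $A\in\A$. For $T\in\binom At$ put $Z(T)=C(T)\setminus A$. By \eqref{eq:triangle}, $Z(T)=Z(A\setminus T)$, and both $T\cup Z(T)$ and $(A\setminus T)\cup Z(T)$ belong to $\A$.

Suppose first that $Z(T)=Z$ for all $T$, and put $V=A\cup Z$. Every member contains a $t$-subset of $A$, so it lies in $V$ by Lemma~\ref{lem:closed}(i). Conversely, given $B\in\binom V{2t}$, choose a $t$-set $T\subseteq A\cap B$. The member $C(T)=V\setminus T$ contains $V\setminus B$, so $C(V\setminus B)$ exists, and it can only be $B$. Hence $\A=\binom V{2t}$.

Otherwise $t\ge2$, and $Z(\cdot)$ takes different values on two $t$-subsets of $A$ that differ in one element. We denote disjoint unions by juxtaposition. Call these subsets $Qa$ and $Qb$, and write $A=PQab$, where $|P|=|Q|=t-1$. The members $Qa\cup Z(Qa)$ and $Pa\cup Z(Qb)$ share only $a$ inside $A$. So $Z(Qa)=Su$ and $Z(Qb)=Sv$, with $|S|=t-1$ and $u\ne v$, and $\A$ contains
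\begin{equation}\label{eq:five}
PQab,\qquad QSau,\qquad QSbv,\qquad PSav,\qquad PSbu.
\end{equation}
Let $s\in S$. By Lemma~\ref{lem:closed}(i), $C(Qs)$ contains $(S\setminus\{s\})abuv$. This accounts for $t$ points outside $A$, so its other $t$ points lie in $A\setminus Q$. Therefore
\[
C(Qs)=(P\setminus\{p\})(S\setminus\{s\})abuv\qquad\text{for some }p\in P.
\]
This member is also $C(Qp)$, so different $s$ give different $p$. The same holds with $P$ and $Q$ exchanged, since \eqref{eq:five} is invariant under $P\leftrightarrow Q$, $u\leftrightarrow v$.

Suppose that $S$ has two elements $s\ne s'$. Then the members $C(Qs)$, $C(Qs')$, $C(Ps)$, $C(Ps')$ share the $t+1$ points of $(S\setminus\{s,s'\})abuv$, yet cover all $3t+1$ points of $PQSabuv$. This contradicts Lemma~\ref{lem:closed}(i).

So $t=2$ and $P,Q,S$ are singletons. Besides \eqref{eq:five}, $\A$ contains $C(QS)=abuv$ and $C(Sa)=PQuv$. The complements of these seven sets in $V=PQSabuv$ are
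\[
Suv,\quad Pbv,\quad Pau,\quad Qbu,\quad Qav,\quad PQS,\quad Sab,
\]
which are the lines of a Fano plane. The seven sets thus form a closed family themselves, and Lemma~\ref{lem:closed}(ii) applied to that family shows that $\A$ has no other member.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $\A$ be one of the two families of Proposition~\ref{prop:classify}, on a partial permutation $V$. Every $T\in\binom Vt$ lies in a member of $\A$, and
\[
\cE_T=\{F\in\Sigma_n:C(T)\subseteq F,\ F\cap T=\emptyset\}
\]
has $D_t(n)$ elements. In both cases of the theorem, the stated inclusions read
\begin{equation}\label{eq:sandwich}
\bigcup_{T\in\binom Vt}\cE_T\subseteq\F\subseteq\Sigma_n[\A].
\end{equation}

Suppose $\gamma_t(\F)=D_t(n)$, and take $\A$ from Proposition~\ref{prop:core}. It is one of the two families of Proposition~\ref{prop:classify}. In both, any two cells of $V$ lie in a common member, so $V$ is a partial permutation. Lemma~\ref{lem:closed}(ii) gives $\F\subseteq\Sigma_n[\A]$, and hence $\F(\overline T)\subseteq\cE_T$ for $T\in\binom Vt$. As $|\F(\overline T)|\ge D_t(n)$, these two families coincide, which proves \eqref{eq:sandwich}.

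Conversely, assume \eqref{eq:sandwich} and let $R$ be a partial permutation of size $t$. If $R\subseteq V$, then $\F(\overline R)=\cE_R$. If not, $R\cap V$ lies in two sets $T,T'\in\binom Vt$ with $C(T)\ne C(T')$. Then $C(T')$ meets $T$, so $\cE_T$ and $\cE_{T'}$ are disjoint. In each of them at most $t(n-2t-1)!\le0.1\,(n-2t)!$ members meet $R$. So $|\F(\overline R)|\ge1.6\,(n-2t)!>D_t(n)$, and $\gamma_t(\F)=D_t(n)$ follows.
\end{proof}

\section{The star $t$-diversity: Proof of Theorem~\ref{thm:star}}

Now $n\ge60t(t+3)\ln n=10(t+3)q$, so that $3(t+1)\rho\le1/3$. Put
\[
N=(n-t-1)!,\qquad c=N-(n-t-2)!=(n-t-2)(n-t-2)!\ge0.9N.
\]
For a partial permutation $V$ of size $t+2$ and $x\in V$, the family $\cC_x=\{F\in\Sigma_n:F\cap V=V\setminus\{x\}\}$ has $c$ members.

\subsection{The upper bound}

Assume $\gamma_t^\star(\F)\ge tc$, and take $\M$ and $\F_0$ from Lemma~\ref{lem:approx}. For a partial permutation $T$ of size $t$, let $\cH_T=\F_0\setminus\F_0[T]$. Since $(n-2t)!\le N$,
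\begin{equation}\label{eq:manystar}
|\cH_T|\ge tc-0.1N\ge0.8\,tN.
\end{equation}
So some member of $\M$ does not contain $T$. This time let $\ell(T)$ be the least size of such a member. Fix $A\in\M$ of minimum size, and choose $T\in\binom At$ maximizing $\ell=\ell(T)$. Then $A\ne T$, so $t+1\le|A|\le\ell\le q$. Write $\ell=t+1+j$.

Each $F\in\cH_T$ contains one of the at most $\binom{t+1+j}t\le(t+1)^{j+1}$ sets $Y\in\binom At$. For each $Y$, fix $B_Y\in\M$ with $Y\not\subseteq B_Y$ and $|B_Y|\le\ell$. Delete $t-1$ cells from $B_Y$, including all cells of $B_Y\cap Y$. At most $j+2$ cells remain, and $F$ contains one of them. If $j\ge1$, then Lemma~\ref{lem:approx}(ii) gives
\[
|\cH_T|\le(t+1)^{j+1}(j+2)\rho^jN\le(t+1)\bigl(3(t+1)\rho\bigr)^jN\le\tfrac23\,tN,
\]
contrary to \eqref{eq:manystar}. So $j=0$.

Thus $|A|=t+1$, and $\M$ contains $(t+1)$-sets $B\ne A$ and $C\not\supseteq A\cap B$. To $t$-intersect both $A$ and $B$, the set $C$ must consist of the two cells of $A\triangle B$ and $t-1$ cells of $A\cap B$. Hence $A,B,C$ are distinct subsets of the $(t+2)$-set $V=A\cup B$. Any two cells of $V$ lie in one of them, so $V$ is a partial permutation. As $|A\cap B\cap C|=t-1$,
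\begin{equation}\label{eq:three}
\text{every set that $t$-intersects $A$, $B$ and $C$ has at least $t+1$ cells in $V$.}
\end{equation}

Let $x\in T\in\binom Vt$. By \eqref{eq:three}, $\cH_T\subseteq\bigcup_{y\in T}\cC_y$, and by \eqref{eq:manystar} it omits at most $0.1N$ members of this union. So $|\F[V\setminus\{x\}]|\ge0.8N$ for every $x\in V$. By Lemma~\ref{lem:dense} and \eqref{eq:three}, every $F\in\F$ has $|F\cap V|\ge t+1$. Therefore
\begin{equation}\label{eq:starinc}
\F\setminus\F[T]\subseteq\bigcup_{y\in T}\cC_y\qquad\text{for all }T\in\tbinom Vt,
\end{equation}
and $\gamma_t^\star(\F)\le tc$.

\subsection{The equality cases}

If $\gamma_t^\star(\F)=tc$, then each inclusion \eqref{eq:starinc} is an equality. So $\F$ contains every $\cC_x$ and has the stated form.

For the converse we count as in \cite{CGWWZ}. Let $\F$ have the stated form, and let $T$ be a partial permutation of size $t$. If $T\subseteq V$, then $|\F\setminus\F[T]|=tc$. Otherwise at most $(n-t-2)!$ members of each $\cC_x$ contain $T$, and
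\[
|\F\setminus\F[T]|\ge(t+2)(n-t-3)(n-t-2)!\ge tc,
\]
because $2(n-t-2)\ge t+2$. Hence $\gamma_t^\star(\F)=tc$. \qed

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{CGWWZ} Y.~Cao, G.~Ge, J.~Wang, J.~Wang and X.~Zhao, The maximum $t$-diversity of $t$-intersecting families of permutations, arXiv:2609.12391.

\bibitem{DF} M.~Deza and P.~Frankl, On the maximum number of permutations with given maximal or minimal distance, \emph{J. Combin. Theory Ser. A} 22 (1977), 352--360.

\bibitem{Ellis} D.~Ellis, Stability for $t$-intersecting families of permutations, \emph{J. Combin. Theory Ser. A} 118 (2011), 208--227.

\bibitem{EFP} D.~Ellis, E.~Friedgut and H.~Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011), 649--682.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

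\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{FWdouble} P.~Frankl and J.~Wang, Best possible bounds on the double-diversity of intersecting hypergraphs, arXiv:2212.11650.

\bibitem{FW24} P.~Frankl and J.~Wang, Improved bounds on the maximum diversity of intersecting families, \emph{European J. Combin.} 118 (2024), 103885.

\bibitem{Fur} Z.~F\"uredi, On maximal intersecting families of finite sets, \emph{J. Combin. Theory Ser. A} 28 (1980), 282--289.

\bibitem{Janson} S.~Janson, The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph, \emph{Combin. Probab. Comput.} 3 (1994), 97--126.

\bibitem{KKLS} N.~Keller, A.~Kupavskii, N.~Lifshitz and O.~Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.

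\bibitem{KLMS} N.~Keller, N.~Lifshitz, D.~Minzer and O.~Sheinfeld, On $t$-intersecting families of permutations, \emph{Adv. Math.} 445 (2024), 109650.

\bibitem{KLS} N.~Keller, N.~Lifshitz and O.~Sheinfeld, The forbidden cross intersection problem for permutations, arXiv:2512.11372.

\bibitem{Kup} A.~Kupavskii, Diversity of uniform intersecting families, \emph{European J. Combin.} 74 (2018), 39--47.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024), 109653.

\bibitem{LP} N.~Lemons and C.~Palmer, The unbalance of set systems, \emph{Graphs Combin.} 24 (2008), 361--365.

\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik, A second moment proof of the spread lemma, arXiv:2209.11347.

\bibitem{WX} J.~Wang and J.~Xiao, A note on the maximum diversity of intersecting families in the symmetric group, \emph{European J. Combin.} 134 (2026), 104331.

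\bibitem{WL} J.~Wen and B.~Lv, Sharp stability for cross $t$-intersecting families of permutations in the linear range, arXiv:2609.14409.

\bibitem{Zhang} L.~Zhang, Maximum diversity of intersecting families, arXiv:2612.08871.

\end{thebibliography}

\end{document}
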